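# Deligne's conjecture on 1-motives for degenerating varieties

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend Deligne's conjecture on 1-motives from a single variety to an arbitrary one-parameter algebraic degeneration. We prove it without isogeny, both for the limit mixed Hodge structure and for the Hodge filtration of the nearby fibers. The second case gives a formal 1-motive over $k[[t]]$, which need not be algebraizable. Its coefficients always lie in a finitely generated ring, and its toric periods are units at every prime of good reduction.

&nbsp;

We say that a mixed Hodge structure is *of type* $(*)$ if its Hodge types lie in
$$\{(0,0),\ (0,-1),\ (-1,0),\ (-1,-1)\}.$$
For a complex variety $X$, Deligne ([3, 10.4.1]) asked for an algebraic definition of the 1-motive attached to the largest substructure of type $(*)$ of $H^j(X,\mathbb Z(1))_{\rm fr}$. Barbieri-Viale, Rosenschon and Saito ([2, 0.1]) gave one up to isogeny, for the relative cohomology of any pair. Ramachandran [19] independently gave one, and removed the isogeny by means of the lattice in étale cohomology. Later proofs use the derived Albanese functor [1], [26].

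Here we let the pair degenerate. Let $k$ be an algebraically closed field of characteristic zero, $C$ a smooth curve over $k$, and $t$ a function on $C$ whose divisor is a single point $0$. Let $X$ be a variety over $k(C)$, possibly singular and nonproper, and $Y$ a closed subvariety. We first replace $C$ by a finite cover over which there is a semistable resolution; see (2.1). The local monodromy is then unipotent.

If $k=\mathbb C$, the groups $H^j(X_t,Y_t;\mathbb Z(1))_{\rm fr}$ form a local system $H$ on a small punctured disc. It carries the relative monodromy filtration $W$, which is the weight filtration of the limit mixed Hodge structure. Deligne's substructure now has two analogues:

- the largest substructure $H_{(1),0}$ of type $(*)$ of the limit mixed Hodge structure;
- the largest local subsystem $H_{(1),\infty}$ on which $W$ and the Hodge filtration of $(X_t,Y_t)$ induce a mixed Hodge structure of type $(*)$ for all small $t\ne0$.

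Between them lie objects $H_{(1),n}$ which take account of the Hodge filtration modulo $t^{n+1}$; see (4.2). The monodromy is recorded by using log 1-motives, and a log 1-motive over $k[[t]]$ will mean a formal one; see (1.1).

**0.1. Theorem.** *For $0\le n\le\infty$ there is an algebraically defined log 1-motive $M_{j,n}(X,Y)$ over $k[t]/(t^{n+1})$, or over $k[[t]]$ if $n=\infty$. There are algebraically defined injections of its étale and de Rham realizations into the corresponding cohomology of $(X,Y)$. These data are functorial in $(X,Y)$ and in $k$. If $k=\mathbb C$, the injections are induced by a canonical isomorphism*
$$r_H(M_{j,n}(X,Y))\simeq H_{(1),n}.$$

For a constant family all the $H_{(1),n}$ reduce to Deligne's substructure, and we recover the form of the conjecture proved in [2] and [19]. In general (0.1) shows that $M_{j,\infty}$ converges over $\mathbb C$, and gives algebraic descriptions of the Taylor series of certain ratios of periods. These series have an arithmetic property which is not visible in their Hodge-theoretic definition.

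**0.2. Theorem.** *There is a finitely generated subring $\Lambda\subset k$ such that $M_{j,\infty}(X,Y)$ comes from a log 1-motive over $\Lambda[[t]]$.*

Write $M_{j,\infty}=([\Gamma\xrightarrow{u}G],\mu)$, and let $T$ be the torus part of $G$. For $\gamma\in\Gamma$ with $u(\gamma)\in T(k[[t]])$ and a character $\chi$ of $T$, we call $\chi(t^{\mu(\gamma)}u(\gamma))\in k((t))^*$ a *toric period*.

**0.3. Theorem.** *Let $k=\overline{\mathbb Q}_p$, with $p$ any prime, and assume that the semistable resolution has good reduction in the sense of* (6.2)*. Then every toric period is a unit of $\Lambda((t))$, where $\Lambda$ is the ring of integers of a finite extension of $\mathbb Q_p$.*

One might expect $M_{j,\infty}$ to be an algebraic 1-motive over $k((t))$, as in Raynaud's uniformization of abelian varieties [20]. This is false, so formal objects cannot be avoided in (0.1).

**0.4. Proposition.** *There is a family of smooth projective surfaces for which the abelian part of $M_{2,\infty}$ is not algebraizable.*

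Several special cases have been studied. For $n=0$, Hao [10] treated curves. Vologodsky [25] constructed a limit 1-motive from motivic nearby cycles, assuming their compatibility with realizations. The variation $H_{(1),\infty}$ appears in Deligne's paper [5] when the limit is of Hodge–Tate type. For maximally degenerate Calabi–Yau families the toric periods are Morrison's canonical coordinates [17]. Kontsevich and Soibelman ([16, 7.4]) proposed to read these coordinates from a sheaf of nonarchimedean units, and Ruddat and Siebert [21] computed them for toric degenerations. Their $p$-integrality is the subject of [25], for small monodromy and $p$ larger than the dimension of the total space. Theorems (0.1–3) put no condition on the Hodge numbers, the degree or the monodromy type. We work modulo torsion, and we do not determine which primes must be inverted in (0.2) when the abelian part is nonzero.

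We define $M_{j,n}$ by a universal property, using cohomology with coefficients in a 1-motive as in [1]. The definition is algebraic, while the proof of existence uses Hodge theory. Its main step is a Lefschetz $(1,1)$-theorem with such coefficients on the thickenings of the special fiber; see (5.5). The truncation used there is adapted from the cofiltration of [2, 3.1], and the use of the étale lattice follows [19].

Sections 1 and 2 contain preliminaries, and Section 3 gives the algebraic definition. We study the Hodge-theoretic side in Section 4, and prove (0.1) and (0.4) in Section 5. Theorems (0.2–3) are proved in Section 6.

*Notation.* Varieties are reduced, separated and of finite type. The subscript fr denotes the quotient by torsion. Algebraic cohomology is taken in the étale topology. For a ring $\Lambda$ we put $\Lambda_n=\Lambda[t]/(t^{n+1})$ and $\Lambda_\infty=\Lambda[[t]]$. We put $\overline K=\bigcup_m k((t^{1/m}))$. Over $\mathbb C$ we identify the groups $\mathbb Z(1)$ and $\mathbb Z$, and write $\mathbf e(y)=e^{2\pi iy}$.

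## 1. 1-Motives with monodromy

We recall log 1-motives in the form that we need; see [13], [18], [20].

**1.1.** For $n<\infty$, a *log 1-motive* $M$ over $\Lambda_n$ consists of a 1-motive $[\Gamma\xrightarrow{u}G]$ over $\Lambda_n$ and a homomorphism $\mu:\Gamma\to\Xi$. Here $\Gamma$ is a constant lattice, placed in degree $-1$, and $G$ is an extension of an abelian scheme $A$ by a split torus $T=\Xi\otimes\mathbb G_m$. One should think of $M$ as the complex with differential $t^\mu u$. Morphisms are required to commute with $\mu$. A log 1-motive over $\Lambda_\infty$ is a compatible system of such objects. We denote the category by $\mathcal M_n(\Lambda)$, and the reduction of $M$ modulo $t$ by $M_0$.

For $M\in\mathcal M_n(k)$, let $r_{\text{ét}}(M)$ be the total Tate module of $M_0$. Let $[\Gamma\xrightarrow{u^\natural}G^\natural]$ be the universal vector extension of $[\Gamma\to G]$. We put $r_{\rm DR}(M)=\operatorname{Lie}G^\natural$, and let $F$ be the kernel of its projection to $\operatorname{Lie}G$. Cartier duality, with $\mu$ transposed, gives a duality $M\mapsto M^\vee$ compatible with realizations ([3, 10.2]). By rigidity, reduction modulo $t$ is faithful, and morphisms do not change under extensions of algebraically closed fields.

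**1.2.** Let ${\rm HS}_n$ be the category of quadruples $(V,W,N,F)$ of the following kind: $V$ is a lattice, $W$ is a finite increasing filtration of $V_{\mathbb Q}$, $N$ is an endomorphism of $V_{\mathbb Q}$ with $NW_i\subset W_{i-2}$, and $F$ is a direct summand of $V\otimes\mathbb C_n$. The submodule $F$ plays the role of $F^0$.

An object is *of level one* if $NV\subset V$ and if $W$ and $F^0=F\bmod t$ define a graded-polarizable mixed Hodge structure of type $(*)$.

For $M\in\mathcal M_n(\mathbb C)$, define $r_H(M)$ by
$$V=\{(\gamma,x)\in\Gamma\times\operatorname{Lie}G:\exp x=u(\gamma)\},\qquad F=\operatorname{Ker}(V\otimes\mathbb C_n\to\operatorname{Lie}G),$$
with $W_0V=V$, $W_{-1}V=\operatorname{Ker}\exp$, $W_{-2}V=\Xi$, $W_{-3}V=0$ and $N(\gamma,x)=\mu(\gamma)$. The triple $(V,W,N)$ depends only on $M_0$. As in [3, 10.1], we have $r_{\text{ét}}(M)=V\otimes\widehat{\mathbb Z}$, and analytically $G^\natural=(V\otimes\mathbb C_n)/W_{-1}V$.

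**1.3. Proposition.** *The functor $r_H$ is an equivalence between $\mathcal M_n(\mathbb C)$ and the objects of level one of ${\rm HS}_n$.*

*Proof.* We may assume $n<\infty$. The case $n=0$ is [3, 10.1.3]. In general, the analytic group $(V\otimes\mathbb C_n/F)/W_{-1}V$ over $\mathbb C_n$, with the obvious map from $V/W_{-1}V$, gives an analytic quasi-inverse. This group is an extension of an infinitesimal deformation of an abelian variety by a torus. By GAGA, infinitesimal deformations of smooth projective varieties are algebraic, and so are morphisms between them and line bundles on them. Hence the objects and morphisms obtained in this way are algebraic. ∎

## 2. Semistable resolution

We express the cohomology of $(X,Y)$ by a single semistable family with two divisors.

**2.1.** A *semistable triple* $(\mathcal X,D,B)$ consists of a projective flat morphism $f:\mathcal X\to C$, with $\mathcal X$ smooth, and of reduced divisors $D,B$ without common component. We require that $D+B$ have simple normal crossings, that the fiber $\mathcal X_0$ be reduced and contained in $D$, and that $\mathcal X$ and all strata of $D+B$ be smooth over $C\setminus\{0\}$. We shrink $C$ around $0$ whenever necessary. Put
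$$U=\mathcal X\setminus D,\qquad \mathcal X_n=\mathcal X\times_C\operatorname{Spec}k_n.$$

A *semistable resolution* of $H^j(X,Y)$ is such a triple together with an isomorphism between $H^j(X,Y)$ and a cohomology group of the generic fiber of $(U,B\cap U)$. The isomorphism must be composed of pull-backs, boundary maps and their inverses, so that it exists in all realizations. We denote the degree of the second group again by $j$.

**2.2. Lemma.** *A semistable resolution exists over a finite cover of $C$.*

*Proof.* We first construct an affine variety $X'$ and a morphism $g:X'\to X$ such that $g^{-1}(Z)\to Z$ induces an isomorphism on cohomology for every locally closed $Z\subset X$. We use induction on the size of an affine open cover. Let $X=X_1\cup X_2$, with $X_1$ affine and $g_2:X_2'\to X_2$ already constructed. The variety $X'_{12}=g_2^{-1}(X_1\cap X_2)$ is affine because $X$ is separated. A closed immersion $X'_{12}\to\mathbb A^a$ makes it closed in both $X_1\times\mathbb A^a$ and $X_2'\times\mathbb A^a$. Glue these two varieties along $X'_{12}$. The Mayer–Vietoris sequences give the required property.

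So we may assume $X$ affine. Embed $Y$ in an affine space $\mathbb A^b$, and embed $X^+=X\cup_Y\mathbb A^b$ in $\mathbb A^c$. Then
$$H^j(X,Y)=H^j(X^+,\mathbb A^b)=H^{j+1}(\mathbb A^c,X^+).$$
Blow up $\mathbb P^c$ over $X^+$ and over the hyperplane at infinity until their union becomes a divisor with simple normal crossings. This does not change the relative cohomology. Finally apply semistable reduction with a horizontal divisor ([14], [15, 7.17]). ∎

**2.3.** Let $\iota:U\to\mathcal X$ be the inclusion, and $D_i$ the components of $D$. The sheaf $\mathcal K=\iota_*\mathcal O_U^*$ has the global section $t$. For any scheme, formal scheme or analytic space $Z$ over $\mathcal X$, inverse image and pushout give an extension
$$0\to\mathcal O_Z^*\to\mathcal K_Z\to\textstyle\bigoplus_i\mathbb Z_{D_i\cap Z}\to0.\tag{2.3.1}$$

Write $D_I$ and $B_J$ for intersections of components, with $B_\emptyset=\mathcal X$. Suppose that $\mathcal F$ assigns a complex of sheaves to each $Z$, contravariantly. We define $H^i(Z,B;\mathcal F)$ by the total complex of the $R\Gamma(Z\cap B_J,\mathcal F)$, placed in degree $|J|$.

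Let $Z_a$ be the disjoint union of the $D_I\cap B_J$, where $I$ is a nonempty set of components of $\mathcal X_0$ and $|I|-1+|J|=a$. This is a complex of smooth projective varieties, and
$$H^i(\mathcal X_0,B;\mathcal F)=H^i(Z_\bullet,\mathcal F)\tag{2.3.2}$$
in the étale and analytic topologies, whenever $\mathcal F$ is built by extensions from inverse images of sheaves on $\mathcal X$ and from smooth commutative groups. Indeed, this follows from the Mayer–Vietoris sequences for unions of strata. For a smooth group these are exact, because the intersections are reduced and points lift from closed subschemes of henselian local schemes.

Let $\mathcal H^i$ and $\mathcal L^i$ be the $i$-th direct images on $C$, relative to $B$ as above, of $\Omega^\bullet_{\mathcal X/C}(\log D)$ and of $\mathcal O$.

**2.4. Lemma.** *The sheaves $\mathcal H^i$ and $\mathcal L^i$ are locally free, and $\mathcal H^i$ is the canonical extension of the Gauss–Manin connection. The map $\mathcal H^i\to\mathcal L^i$ is surjective, and its kernel is the subbundle extending $F^1$.*

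*Proof.* We may assume $k=\mathbb C$. For each $B_J$ separately, the assertion on $\mathcal H^i$ is in [24, §5]. Bundles with logarithmic connection and nilpotent residue are stable under kernels, cokernels and extensions, so it holds for the total complex.

For $\mathcal L^i$ we follow [6]. By (2.3.2) and Hodge theory, the map $H^i(\mathcal X_0,B;\mathbb C)\to H^i(\mathcal X_0,B;\mathcal O)$ is surjective. It factors through the analytic stalks of $\mathcal H^i$ and $\mathcal L^i$. Hence $t$ acts injectively on $\mathcal L^{i+1}$ for every $i$, and $\mathcal H^i\to\mathcal L^i$ is surjective at $0$ by Nakayama's lemma. The same argument applies at the other points, where the kernel is $F^1$ by [3, 8.1]. ∎

## 3. Construction

This section is purely algebraic. Let $M\in\mathcal M_n(k)$ with $n<\infty$, and put $P=M^\vee$. Here and in (5.1–5), the letters $\Gamma,G,T,A,\Xi,u,\mu$ refer to $P$.

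**3.1.** Put $T^{\log}=\Xi\otimes\mathcal K$, and let $G^{\log}$ be the pushout of $G$ along $T\to T^{\log}$. On any space over $\mathcal X_n$ we have the complex
$$P^{\log}=[\Gamma\xrightarrow{\ t^\mu u\ }G^{\log}].$$

**3.2.** *The étale class.* Since $P_0$ is defined over $k$, the complex $P_0^{\log}$ makes sense on all of $\mathcal X$. Put
$$E_m=P_0^{\log}\otimes^L\mathbb Z/m\,[-1].$$
By (2.3.1) and the Kummer sequence, $E_m$ is constructible and commutes with inverse images. On $U$ it is the $m$-torsion local system of the 1-motive with differential $t^\mu u_0$. Over $\overline K$, the root $t^{1/m}$ identifies this with $r_{\text{ét}}(P)/m$. Using proper base change we get
$$H^{j-1}(\mathcal X_n,B;P^{\log})\to H^j(\mathcal X_0,B;E_m)=H^j(\mathcal X_{k[[t]]},B;E_m)\to H^j(U_{\overline K},B;\mathbb Z/m)\otimes r_{\text{ét}}(P).$$
Passing to the limit over $m$, we attach to each class $\xi$ in the first group a homomorphism
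$$c(\xi):r_{\text{ét}}(M)\to H_{\text{ét}}:=H^j(X_{\overline K},Y_{\overline K};\widehat{\mathbb Z}(1))_{\rm fr}.$$

**3.3.** *Definition.* A homomorphism $r_{\text{ét}}(M)\to H_{\text{ét}}$ is *algebraic* if a positive multiple of it equals $c(\xi)$ for some $\xi\in H^{j-1}(\mathcal X_n,B;P^{\log})$. For $M\in\mathcal M_\infty(k)$, it is algebraic if it is so for every truncation of $M$.

We define $M_{j,n}(X,Y)$ to be the object of $\mathcal M_n(k)$ representing the functor
$$M\mapsto\{\text{algebraic homomorphisms }r_{\text{ét}}(M)\to H_{\text{ét}}\}.$$
Its existence and its independence of the resolution are proved in (5.6).

**3.4.** *The de Rham class.* The torus $T$ lifts uniquely to $G^\natural$, and $P^{\log}$ is quasi-isomorphic to
$$[\Gamma\oplus(F\otimes\mathcal O)\to G^{\natural,\log}],\qquad(\gamma,y)\mapsto t^{\mu(\gamma)}u^\natural(\gamma)\exp y.$$
The projection to $F\otimes\mathcal O$ and the logarithmic derivative map this complex to $r_{\rm DR}(P)\otimes\Omega^\bullet_{\mathcal X_n/k_n}(\log D)[1]$. So $\xi$ also defines
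$$c_{\rm DR}(\xi):r_{\rm DR}(M)\to\mathcal H^j\otimes k_n.$$

## 4. Limit mixed Hodge theory

In this section $k=\mathbb C$. We define the objects $H_{(1),n}$ and recall the arithmetic description of their weights.

**4.1.** Let $\Delta$ be a small disc around $0$, and write $t=\mathbf e(z)$. We also denote by $H$ the lattice of multivalued sections of $H$. Let $N$ be the logarithm of the monodromy. Then $\mathcal H^j=H\otimes\mathcal O_\Delta$, and the flat integral sections are those of $\exp(zN)H$.

Because of the Tate twist, $F^{-1}$ is the whole bundle, and $F:=F^0$ is the kernel of $H\otimes\mathcal O_\Delta\to\mathcal L^j$. The variation is admissible ([7], [23], [24]). In particular, $W$ and the Hodge filtration at $t=0$ define a graded-polarizable mixed Hodge structure on $H$. Its types $(p,q)$ satisfy $p,q\ge-1$. Put
$$H_n=(H,W,N,F\otimes\mathbb C_n)\in{\rm HS}_n.$$
By a *subobject* of $H_n$ we mean a saturated sublattice with the induced $W,N,F$.

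**4.2. Lemma.** *There is a largest subobject $H_{(1),n}$ of level one in $H_n$. Every morphism from an object of level one to $H_n$ factors through it.*

*Proof.* Let $V$ be of level one, and let $V\to H_n$ be a morphism with kernel $V''$ and saturated image $V'$. Modulo $t$ it is a morphism of mixed Hodge structures, so $V'$ is of type $(*)$ at $t=0$. Put $h=\dim V'_{\mathbb C}/F^0$.

The image $I$ of $V'\otimes\mathbb C_n$ in $\mathcal L^j\otimes\mathbb C_n$ is a quotient of $(V\otimes\mathbb C_n)/(F+V''\otimes\mathbb C_n)$. By strictness and Nakayama's lemma, it is generated by $h$ elements. Its image in $\mathcal L^j/t\mathcal L^j$ has dimension $h$. Hence $I$ is a free direct summand of rank $h$, and $F\cap(V'\otimes\mathbb C_n)$ is a direct summand lifting $F^0V'_{\mathbb C}$.

On $V'$ we have $N^2=0$, so $N=\exp N-1$ is integral. Thus $V'$ is a subobject of level one. Applying this to direct sums gives a largest one. ∎

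**4.3. Lemma.** *A saturated local subsystem $V\subset H$ is a subobject of level one of $H_\infty$ if and only if $W$ and the Hodge filtration induce on it a mixed Hodge structure of type $(*)$ for all small $t\neq0$.*

*Proof.* Let $h(t)$ be the rank at $t$ of $V\otimes\mathcal O_\Delta\to\mathcal L^j$. The first condition says that $V$ is of type $(*)$ at $t=0$ and that $h$ is constant near $0$. It implies the second, because being of type $(*)$ is an open condition and $\exp(zN)$ acts trivially on $\operatorname{Gr}^W$.

Conversely, put $d_i=\operatorname{rk}\operatorname{Gr}^W_iV$, so that $h(t)=d_{-2}+d_{-1}/2$ for $t\ne0$. At $t=0$, the space $W_{-2}H_{\mathbb C}$ injects into $H_{\mathbb C}/F^0$, and $\operatorname{Gr}^W_{-1}H_{\mathbb R}$ injects into the cokernel. So the image of $W_{-1}V_{\mathbb C}$ already has dimension at least $d_{-2}+d_{-1}/2$. By semicontinuity, equality holds, $h$ is constant, and $V_{\mathbb C}$ has the same image as $W_{-1}V_{\mathbb C}$. These statements say that $V$ is of type $(*)$ at $t=0$. ∎

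**4.4.** *Weights.* Let $k_0\subset\mathbb C$ be a finitely generated field of definition of the resolution. Its Galois group acts on $H\otimes\mathbb Q_l$ through the coefficients of Puiseux series. Let $\phi$ be a geometric Frobenius element at a closed point of a sufficiently small model of $k_0$. Then
$$W_wH\otimes\mathbb Q_l\ \text{ is the sum of the generalized eigenspaces of }\phi\text{ of weights}\le w.\tag{4.4.1}$$

Indeed, the cohomology sheaf is tamely ramified along $t=0$, so it may be specialized to the closed point together with its monodromy and its usual weight filtration. We then apply [4, 1.8.5]. This says that for a lisse sheaf on a curve over a finite field, filtered with pointwise pure quotients, the relative monodromy filtration is the filtration by Frobenius weights.

## 5. Comparison

We prove (0.1) and (0.4). Until (5.6) we assume $k=\mathbb C$ and $n<\infty$. Put $V=r_H(P)$ and $\mathfrak g=\operatorname{Lie}G$, so that $\operatorname{Hom}(r_H(M),H)=V\otimes H(-1)$.

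**5.1.** *The exponential triangle.* On an analytic space over $\mathcal X$, define a complex in degrees $0,1$ by
$$E=[\,V+\Xi\otimes\mathcal O\to T^{\log}\,],\qquad v+y\mapsto t^{Nv}\mathbf e(-y),$$
where the sum is taken inside $V\otimes\mathcal O$. It depends only on $(V,W,N)$. By (2.3.1) and the exponential sequence, it is an extension of $[\Gamma\to\bigoplus_i\Xi_{D_i}]$ by a resolution of $W_{-1}V$. Hence it is constructible and commutes with inverse images. On $U$ it resolves the local system $\mathbb V=\exp(zN)V$.

Over $\mathcal X_n$, the projection $V\otimes\mathcal O\to\mathfrak g\otimes_{\mathbb C_n}\mathcal O$ gives a distinguished triangle
$$E\to\mathfrak g\otimes\mathcal O\to P^{\log}\to E[1].\tag{5.1.1}$$
Indeed, the cone of the first map surjects onto $P^{\log}$, by the projection $V+\Xi\otimes\mathcal O\to\Gamma$ and by $(m,x)\mapsto m\exp x$ on $T^{\log}\oplus(\mathfrak g\otimes\mathcal O)$. The kernel is acyclic, because $\exp x\in T$ if and only if $x\in W_{-1}V+\operatorname{Lie}T\otimes\mathcal O$.

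A class $\beta\in H^j(\mathcal X_0,B;E)$ extends to $f^{-1}(\Delta)$. Restriction to the fibers of $U$ gives a monodromy invariant element
$$b(\beta)\in V\otimes H(-1).$$
We denote by $\partial\xi\in H^j(\mathcal X_0,B;E)$ the boundary of $\xi$ in (5.1.1). Universal signs will be absorbed into the definitions of $c$ and $c_{\rm DR}$.

**5.2. Lemma.** (i) *The image of $\beta$ in $H^j(\mathcal X_n,B;\mathfrak g\otimes\mathcal O)$ vanishes if and only if $b(\beta):r_H(M)\to H_n$ preserves $F$.*

(ii) *The maps $c(\xi)$ and $c_{\rm DR}(\xi)$ are the scalar extensions of $b(\partial\xi)$.*

*Proof.* Over $\Delta$, the inclusion in degree $0$ and the map $-(2\pi i)^{-1}d\log$ in degree $1$ define
$$E\to V\otimes\Omega^\bullet_{\mathcal X/\Delta}(\log D).\tag{5.2.1}$$
On $U$ this is induced by $\mathbb V\subset V\otimes\mathcal O$. So it sends $\beta$ to the section $b(\beta)\otimes1$ of $V\otimes\mathcal H^j$ over the punctured disc. By (2.4), the same holds over $\Delta$. Projecting to $(V\otimes\mathbb C_n/F)\otimes\mathcal L^j$ gives (i).

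For $P_0$, the triangle (5.1.1) exists on the whole of $\mathcal X^{\rm an}$. Since $\mathcal O$ is uniquely divisible, it identifies $E\otimes^L\mathbb Z/m$ with $E_m$. On $U$ this is the usual identification of $\mathbb V/m$ with the $m$-torsion. This proves (ii) for $c$.

For $c_{\rm DR}$, represent $P^{\log}$ by the cone of the sum map $E\oplus(F\otimes\mathcal O)\to V\otimes\mathcal O$. This cone maps to the complex of (3.4) by the formulas of (5.1). On it, the morphism of (3.4) and the negative of (5.2.1) differ by the homotopy given by the identity of $V\otimes\mathcal O$. ∎

**5.3. Lemma.** *Let $m\le n$ and $\xi\in H^{j-1}(\mathcal X_m,B;P^{\log})$. Then $\xi$ lifts to $\mathcal X_n$ if and only if $b(\partial\xi):r_H(M)\to H_n$ preserves $F$.*

*Proof.* The kernel of the restriction of $P^{\log}$ from $\mathcal X_n$ to $\mathcal X_m$ is the coherent sheaf $\mathfrak g\otimes t^{m+1}\mathcal O$. By GAGA, the obstruction may therefore be computed analytically.

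By (5.1.1) and (5.2)(i), the condition on $F$ means that $\partial\xi=\partial\xi'$ for an analytic class $\xi'$ on $\mathcal X_n$. So it is necessary. If it holds, then $\xi-\xi'|_{\mathcal X_m}$ comes from $H^{j-1}(\mathcal X_m,B;\mathfrak g\otimes\mathcal O)$. Classes in this group lift to $\mathcal X_n$ by (2.4). ∎

*Remark.* Since the obstruction lies in coherent cohomology, the criterion also applies to classes defined over a subfield of $\mathbb C$.

**5.4.** *Truncation.* On $Z_\bullet$ we define subcomplexes of the terms of (5.1.1) by specifying them on each $Z_a$. They are zero for $a<j-2$, and are otherwise as follows:

| | $a=j-2$ | $a=j-1$ | $a\ge j$ |
|---|---|---|---|
| $P^\flat$ | $T$ | $G^{\log}$ | $P^{\log}$ |
| $\mathfrak g^\flat$ | $\operatorname{Lie}T\otimes\mathcal O$ | $\mathfrak g\otimes\mathcal O$ | $\mathfrak g\otimes\mathcal O$ |
| $E^\flat$ | $[\Xi\otimes\mathcal O\to T]$ | $[W_{-1}V+\Xi\otimes\mathcal O\to T^{\log}]$ | $E$ |

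The argument of (5.1) gives a distinguished triangle
$$E^\flat\to\mathfrak g^\flat\to P^\flat\to E^\flat[1].\tag{5.4.1}$$

**5.5. Theorem.** *The algebraic homomorphisms $r_{\text{ét}}(M)\to H_{\text{ét}}$ are exactly the completions of the morphisms $r_H(M)\to H_n$ of ${\rm HS}_n$.*

*Proof.* By (5.2), $c(\xi)$ is the completion of $b(\partial\xi)$, which commutes with $N$ and preserves $F$. The class $\xi$ is defined over a finitely generated field. So $c(\xi)$ commutes with a Frobenius element, and preserves $W$ by (4.4.1). A rational homomorphism whose completion is integral is itself integral. This proves one inclusion.

Conversely, let $\alpha:r_H(M)\to H_n$ be a morphism. By (5.3) we may assume $n=0$. We tensor all cohomology groups with $\mathbb Q$.

*Step 1: $\alpha=b(\beta)$ for some $\beta\in H^j(Z_\bullet,E^\flat)$.* Consider the maps
$$H^j(Z_\bullet,E^\flat)\to H^j(\mathcal X_0,B;E)\to H^j(\mathcal X_0,B;R\iota_*\mathbb V)\to(V\otimes H(-1))^{N=0}.$$
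Membership in the image can be tested over $\mathbb Q_l$. As in (5.2), the reductions of $E^\flat$ and $E$ modulo $l^m$ are those of the algebraic complexes $P^\flat[-1]$ and $P^{\log}[-1]$. So a Frobenius element as in (4.4) acts on the whole sequence. By (4.4.1), $\alpha$ has weights $\le0$. The last map is surjective by the Wang sequence. It is therefore enough to show that the first two cokernels have weights $\ge1$.

The subcomplex $[\Xi\otimes\mathcal O\to T^{\log}]$ of $E$ is $\tau_{\le1}R\iota_*\Xi$, and the quotient is $V/\Xi$. So the cone of $E\to R\iota_*\mathbb V$ is an extension of $\tau_{\ge1}R\iota_*(V/\Xi)$ by $\tau_{\ge2}R\iota_*\Xi$. Now $R^q\iota_*\mathbb Q_l=\bigoplus_{|I|=q}\mathbb Q_l(-q)_{D_I}$, the module $V/\Xi$ has weights $\ge-1$, and $\Xi$ has weight $-2$. Thus the cohomology of this cone has weights $\ge1$.

The quotient $E/E^\flat$ is built from the following complexes on $Z_a$, shifted by $-a$:
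$$\Xi\ \ (a\le j-3),\qquad \operatorname{Gr}^W_{-1}V\ \text{ and }\ \Xi(-1)_{D_i\cap Z_a}[-1]\ \ (a\le j-2),\qquad\Gamma\ \ (a\le j-1).$$
Their supports are smooth and projective. Their contributions in total degree $j$ have weights $j-a-2$, $j-a-1$ and $j-a$ respectively, and these are all $\ge1$.

*Step 2: $\beta$ can be chosen to vanish in $H^j(Z_\bullet,\mathfrak g^\flat)$.* Let $\mathcal S$ be the tensor product of the mixed Hodge complex of $Z_\bullet$ ([3, 8.1]) with the mixed Hodge structure $W_{-1}V$. The term $Z_a$ has weight index $-a$. So $\mathcal S^\flat=W_{-j}\mathcal S$ has coefficients $\Xi$ for $a=j-2$ and $W_{-1}V$ for $a\ge j-1$. Its rational part maps to $R\Gamma(Z_\bullet,E^\flat)$, and
$$\operatorname{Gr}_F^{-1}H^j\mathcal S=H^j(Z_\bullet,\mathfrak g\otimes\mathcal O),\qquad\operatorname{Gr}_F^{-1}H^j\mathcal S^\flat=H^j(Z_\bullet,\mathfrak g^\flat).$$

Put $I=\operatorname{Ker}(H^j\mathcal S^\flat\to H^j\mathcal S)$. The group $H^j\mathcal S^\flat$ has weights $\le0$, and $H^{j-1}(\mathcal S/\mathcal S^\flat)$ has weights $\ge0$. Hence $I$ is pure of weight $0$. Since $H^jW_{-j-1}\mathcal S$ has negative weights, $I$ injects into the polarizable Hodge structure
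$$J=H^j\operatorname{Gr}^W_{-j}\mathcal S=\bigl(H^2(Z_{j-2})\otimes\Xi\bigr)\oplus\bigl(H^1(Z_{j-1})\otimes\operatorname{Gr}^W_{-1}V\bigr).$$
Choose a retraction $\rho:J\to I$ of Hodge structures.

Projecting to the torus part on $Z_{j-2}$ and to the abelian part on $Z_{j-1}$ gives compatible maps
$$\pi:H^j(Z_\bullet,E^\flat)\to J,\qquad\pi:H^j(Z_\bullet,\mathfrak g^\flat)\to\operatorname{Gr}_F^{-1}J,$$
which induce the natural projection on $H^j\mathcal S^\flat$. Replace $\beta$ by $\beta-\rho\pi(\beta)$. This does not change $b(\beta)$, and now $\rho\pi(\beta)=0$.

Let $\beta'$ be the image of $\beta$ in $H^j(Z_\bullet,\mathfrak g^\flat)$. By (5.2)(i) it vanishes in $H^j(Z_\bullet,\mathfrak g\otimes\mathcal O)$, so it lies in $\operatorname{Gr}_F^{-1}I$. On this subspace $\rho\pi$ is the identity. Hence $\beta'=\rho\pi(\beta')=0$.

*Step 3: algebraization.* By (5.4.1), $\beta$ is the boundary of an analytic class in $H^{j-1}(Z_\bullet,P^\flat)$. On a smooth projective variety, consider the cone of the map from étale to analytic cohomology, tensored with $\mathbb Q$.

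For $T$, this cone lies in degrees $\ge2$, by GAGA and because $H^i(\mathbb G_m)$ is torsion for $i\ge2$ on a regular scheme ([9, 1.4]). For $A$ and for a constant lattice, it lies in degrees $\ge1$. Indeed, the groups $H^0$ agree, and the étale $H^1$ is torsion because it injects into the Galois cohomology of the generic points.

By (2.3.1) and the table in (5.4), the cone for $P^\flat$ on $Z_\bullet$ lies in degrees $\ge j$. So our class is algebraic. By (2.3.2), a multiple of it gives $\xi\in H^{j-1}(\mathcal X_0,B;P^{\log})$ such that $c(\xi)$ is a positive multiple of $\alpha$. ∎

**5.6.** *Proof of* (0.1). Assume first $k=\mathbb C$ and $n<\infty$. By (5.5), the functor of (3.3) is independent of the resolution and is functorial in $(X,Y)$. By (1.3) and (4.2), it is represented by the log 1-motive corresponding to $H_{(1),n}$.

Let $k\subset k'$ be algebraically closed fields. A pair $(M',\xi')$ over $k'$ spreads out over a smooth connected $k$-variety. Carried out over this variety, (3.2) gives a morphism from the lisse sheaf $r_{\text{ét}}(M')$ to the constant sheaf $H_{\text{ét}}$. So specialization at a $k$-point preserves the Tate module and the homomorphism $c(\xi')$. In particular, for $M$ defined over $k$, the algebraic homomorphisms are the same over $k$ and $k'$. Independence and functoriality follow for every $k$.

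For existence, choose a countable algebraically closed field of definition $k_1$, embed it in $\mathbb C$, and specialize the universal pair from $\mathbb C$ to $k_1$. The complexification of the result maps to the universal object, bijectively on Tate modules. This map is an isomorphism by (1.3). Any test object over $k$ is defined over a countable extension of $k_1$, to which the embedding extends. Hence the specialized object represents the functor over $k$.

The images of $r_{\text{ét}}(M_{j,n})$ in $H_{\text{ét}}$ are saturated and decrease with $n$. So they are stationary, and $M_{j,n+1}$ reduces to $M_{j,n}$ for large $n$. The resulting compatible system represents the functor for $n=\infty$. Over $\mathbb C$ its realization is $H_{(1),\infty}$.

Finally, let $\alpha$ be the universal homomorphism and write $e\alpha=c(\xi)$. The de Rham map is $e^{-1}c_{\rm DR}(\xi)$. By (5.2)(ii), it is injective, independent of $\xi$, and compatible with truncation and with the period isomorphism. ∎

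**5.7.** *Proof of* (0.4). Let $a,b\in\mathbb C[s]$ be very general polynomials of degrees $6$ and $12$. Let $X$ be the minimal elliptic surface
$$y^2=x^3+a(s)x^2+t\,b(s)x.$$
Its holomorphic $2$-forms have the basis $\omega_\nu=s^\nu ds\wedge dx/y$ for $\nu=0,1$. Let $\Sigma$ be the genus two curve $w^2=a(s)$. Its Jacobian has Picard number one.

Put $v=y/x$. The locus $x\ne0$ in the fiber $t=0$ is the complement of the curve $v^2=a(s)$ in $\mathbb A^2$, and the family is smooth there. Choose loops $\gamma_1,\dots,\gamma_4$ forming a basis of $H_1(\Sigma)$ and avoiding $w=0,\infty$. The Leray tubes $|x|=\varepsilon$ over them have homological weights $\le-3$. They deform to the nearby fibers, where by (4.4.1) they give classes in $W_{-1}H$.

Expanding in $x$ shows that the period of $\omega_\nu$ on the tube over $\gamma$ is $\pm2\pi i\int_\gamma\eta_\nu$, where
$$\eta_\nu=\Bigl(1+\frac34\,\frac{tb}{a^2}+O(t^2)\Bigr)\frac{s^\nu ds}{w}.$$
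Letting $t\to0$, we see that the four tubes are independent. Since $\mathcal L^2$ has rank two, the inequality in the proof of (4.3) shows that $W_{-2}H=0$, that $W_{-1}H$ has rank four, and that $W_{-1}H$ generates $\mathcal L^2$ near $0$. Hence $W_{-1}H\subset H_{(1),\infty}$. The abelian part of $M_{2,\infty}$ is therefore isogenous to the deformation of the Jacobian with period matrix $(\int_{\gamma_i}\eta_\nu)$.

If it were algebraizable, even after extracting a root of $t$, a polarization would deform. Since the Picard number is one, the cup product $\langle\eta_0,\eta_1\rangle$ of these differentials of the second kind would then vanish identically.

Near a root $s_0$ of $a$, let $f_\nu$ be the primitive of $s^\nu ds/w$ which is odd in $w$. Then
$$f_0\,df_1-f_1\,df_0=\Bigl(\frac{8\,w^3}{3\,a'(s_0)^3}+O(w^5)\Bigr)dw.$$
The residue formula for the cup product gives
$$\langle\eta_0,\eta_1\rangle=\pm4\pi i\,t\sum_{a(s_0)=0}\frac{b(s_0)}{a'(s_0)^3}+O(t^2),$$
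which is nonzero for general $b$. ∎

## 6. Integrality

By (5.3), $M_{j,\infty}$ solves a deformation problem which makes sense without denominators. We use this to prove (0.2) and (0.3).

**6.1.** *Proof of* (0.2). We may assume $k\subset\mathbb C$. Put $P=M_{j,\infty}^\vee$, let $\alpha$ be the universal homomorphism, and choose $\xi_0$ on $\mathcal X_0$ with $c(\xi_0)=e\alpha$ for some $e>0$. We shall use the following fact.

(6.1.1) *Let $P'$ be a deformation of $P_0$ over $k_{n+1}$, and let $\xi_n$ be a lifting of $\xi_0$ to $\mathcal X_n$ with coefficients in $P'$. Then $\xi_n$ lifts to $\mathcal X_{n+1}$ if and only if $P'$ is isomorphic, as a deformation, to $P\bmod t^{n+2}$.*

Indeed, by (5.3), it lifts if and only if the submodule $F$ of $r_H(P'^\vee)$ is contained in $\alpha^{-1}(F)$. These are direct summands of the same rank, and we apply (1.3).

Deformations of a 1-motive over affine bases are unobstructed. Abelian schemes lift along nilpotent thickenings ([12, A.1.1]), the extension $G$ is given by points of $A^\vee$, and $u$ is given by points of $G$. Over $k$, the deformation functor of $P_0$ is thus represented by a ring $k[[z_1,\dots,z_d]]$.

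Choose a finitely generated ring $\Lambda\subset k$ over which the triple, $P_0$, $\xi_0$ and the universal first-order deformation are defined, with all $B_J$ flat over the base curve. Lift this first-order deformation to a formal deformation $\mathcal P(z)$ over $\Lambda[[z_1,\dots,z_d]]$. It is universal over $k$. So $P=\mathcal P(z(t))$ for a unique $z(t)\in(t\,k[[t]])^d$.

Let $G_0$ be the semiabelian part of $P_0$ over $\Lambda$, and put
$$Q=H^j(\mathcal X_{0,\Lambda},B;\mathcal O)\otimes\operatorname{Lie}G_0.$$
The obstruction to lifting $\xi_0$ to $\mathcal X_0\otimes\Lambda[z]/(z)^2$, with coefficients in $\mathcal P$, has the form $\sum\theta_az_a$ with $\theta_a\in Q$. It defines a linear map $\theta:\Lambda^d\to Q$. After localizing $\Lambda$, we may assume that $Q$ and $\operatorname{Coker}\theta$ are free. We claim that $z(t)$ then has coefficients in $\Lambda$.

Suppose that its Taylor polynomial $z^{(n)}$ of degree $n$ has coefficients in $\Lambda$, and that $\xi_0$ has been lifted to $\xi_n$ over $\Lambda_n$. For $w\in\Lambda^d$, let $o(w)\in Q$ be the obstruction to lifting $\xi_n$ over $\Lambda_{n+1}$ with coefficients in $\mathcal P(z^{(n)}+wt^{n+1})$. Then
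$$o(w)=o(0)+\theta(w).\tag{6.1.2}$$
To see this, use $\mathcal P(z^{(n)}+\epsilon)$ over the ring $\Lambda_{n+1}[\epsilon_1,\dots,\epsilon_d]/(\epsilon_a\epsilon_b,\,t\epsilon_a)$. The kernel of the map from this ring to $\Lambda_n$ is free over $\Lambda$ on $t^{n+1}$ and the $\epsilon_a$. So the obstruction has the form $o'\,t^{n+1}+\sum\theta'_a\epsilon_a$. Setting $t=0$ gives $\theta'_a=\theta_a$. Setting $\epsilon=wt^{n+1}$ then gives (6.1.2).

The same formula holds for $w\in k^d$. By (6.1.1), $o(w)$ vanishes for exactly one such $w$, namely the coefficient of $t^{n+1}$ in $z(t)$. Hence $\theta$ is injective. Since $\operatorname{Coker}\theta$ is free, this $w$ belongs to $\Lambda^d$. Since $Q$ is free, $o(w)=0$ in $Q$. So $\xi_n$ lifts over $\Lambda_{n+1}$, and the induction continues. ∎

**6.2.** Now let $k=\overline{\mathbb Q}_p$, which we embed in $\mathbb C$. We say that the triple has *good reduction* if it has a model over the ring of integers $\Lambda$ of a finite extension $L/\mathbb Q_p$ with the following properties. The curve $C$ is smooth over $\Lambda$, and $t$ cuts out a section. The scheme $\mathcal X$ is smooth over $\Lambda$ and projective over $C$. The divisor $D+B$ has relative simple normal crossings over $\Lambda$, and $\operatorname{div}(t)$ is a reduced sum of components of $D$. We enlarge $L$ freely.

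Fix $\gamma$ as in the definition of a toric period, and let $T=\Xi\otimes\mathbb G_m$ now be the torus part of $M_{j,\infty}$. By (0.2) we may write
$$q:=t^{\mu(\gamma)}u(\gamma)=t^{\mu(\gamma)}q_0q_1,\qquad q_0\in T(L),\quad q_1\in\Xi\otimes(1+tL[[t]]).$$
Put $M=[\mathbb Z\xrightarrow{q}T]$ and $P=M^\vee=[\Xi^\vee\xrightarrow{q}\mathbb G_m]$. Let $\alpha$ be the pull-back to $M$ of the universal homomorphism. It identifies $\Xi$ with the saturated sublattice $W_{-2}H$.

Choose $\xi_0$ on $\mathcal X_{0,L}$ with $c(\xi_0)=e\alpha$ for some $e>0$. The projection $P^{\log}\to\Xi^\vee[1]$ sends it to a homomorphism
$$\sigma:\Xi\to H^j(\mathcal X_{0,L},B;\mathbb Z).$$
Its specialization to $H$ is $\pm e\alpha|_\Xi$, which is injective.

**6.3. Lemma.** *We have $q_0\in T(\Lambda)$, and $\xi_0$ can be chosen to come from $\mathcal X_{0,\Lambda}$.*

*Proof.* A uniformizer of $\Lambda$ gives a map from $\mathcal K\oplus\mathbb Z$ over $\Lambda$ to $\mathcal K$ over $L$. Let $Z$ be smooth and projective over $\Lambda$ with geometrically connected fibers. Then
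$$H^i(Z,\mathbb G_m\oplus\mathbb Z)_{\mathbb Q}=H^i(Z_L,\mathbb G_m)_{\mathbb Q},\qquad H^i(Z,\mathbb Z)_{\mathbb Q}=H^i(Z_L,\mathbb Z)_{\mathbb Q}.$$
Indeed, the groups $H^0$ and the Picard groups agree, and the remaining groups are torsion. By (2.3.1) and (2.3.2), which also hold over $\Lambda$, a multiple of $\xi_0$ comes from a class on $\mathcal X_{0,\Lambda}$ with coefficients in $[\Xi^\vee\to\mathcal K\oplus\mathbb Z]$.

The second component of the differential is the valuation $v(q_0)\in\Xi$. Projecting to $[\Xi^\vee\to\mathbb Z]$ shows that $\sigma(v(q_0))$ is torsion. Hence $v(q_0)=0$, and the complex is $P_0^{\log}\oplus\mathbb Z$. The second summand contributes nothing to $c$, because $k^*$ is divisible. We discard it. ∎

**6.4.** Fix a nonzero element $\varpi$ of the maximal ideal of $\Lambda$. Let $S=\Lambda\langle s\rangle$ be the $p$-adic completion of $\Lambda[s]$, and put $t=\varpi s$. Let $\mathfrak X$ be the $p$-adic completion of $\mathcal X_S$. Its closed formal subscheme $t=0$ has the same étale site as $\mathfrak X$, and maps to $\mathcal X_{0,\Lambda}$. So $\xi_0$ pulls back to this subscheme, and $\sigma$ takes values in $H^j(\mathfrak X,B;\mathbb Z)$.

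We use two comparison theorems.

(a) For a proper $S$-scheme $\mathcal Y$, a bounded complex of torsion sheaves on $\mathcal Y[1/p]$ has the same cohomology as its inverse image on the adic generic fiber. This follows from the comparison of nearby cycles [11, 3.5.13], proper base change, and Gabber's theorem [8] for the henselian pair $(S,pS)$.

(b) For a smooth proper rigid space $\mathcal Y$ over the completion $\widehat k$ of $k$, the map $H^i(\mathcal Y,\mathbb Z_p)\otimes\widehat k\to H^i(\mathcal Y_{\text{proét}},\widehat{\mathcal O})$ is bijective ([22, 5.1 and the proof of 8.4]).

Both extend to cohomology relative to $B$.

**6.5. Lemma.** *For a sufficiently large power $m$ of $p$, we have $q_1^m\in\Xi\otimes(1+tS)$. Moreover, the image of $\xi_0$ under the $m$-th power map of $\mathbb G_m$ lifts to $\mathfrak X$, with coefficients in $[\Xi^\vee\xrightarrow{q^m}\mathcal K]$.*

*Proof.* Put $\mathcal L=H^j(\mathfrak X,B;\mathcal O)[1/p]$. By formal GAGA and (2.4), this is a finite projective $S[1/p]$-module whose formation commutes with base change. We first show that
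$$\sigma:\Xi\otimes S[1/p]\to\mathcal L\tag{6.5.1}$$
is split injective, by checking injectivity at each closed point.

At $s=0$, this is the injectivity of $W_{-2}H_{\mathbb C}\to H_{\mathbb C}/F^0$. For the other points, (a) shows that $\sigma$ defines a morphism from the constant sheaf $\Xi\otimes\mathbb Q_p$ to the lisse cohomology sheaf of $(\mathcal X,B)$ on the connected scheme $\operatorname{Spec}S[1/pt]$. It is injective at the geometric point $\overline K$, hence at every $\widehat k$-point $x$ of the punctured disc. By (b), the map $\Xi\otimes\widehat k\to H^j(\mathcal X_x,B;\widehat{\mathcal O})$ is then injective. This map factors through the fiber $H^j(\mathcal X_x,B;\mathcal O)$ of $\mathcal L$, which proves the claim.

Let $\delta\in H^j(\mathfrak X,B;1+t\mathcal O)$ be the obstruction to lifting $\xi_0$ to $\mathfrak X$ with the differential $t^{\mu(\gamma)}q_0$. For $g\in\Xi\otimes(1+tS)$, the obstruction to lifting its image with the differential $(t^{\mu(\gamma)}q_0)^mg$ is, for a suitable choice of the sign of $\sigma$,
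$$m\delta+\sigma(g).\tag{6.5.2}$$
Since $\varpi$ divides $t$, there is an integer $a$ such that $p^a\log$ maps $1+t\mathcal O$ into $p^2t\mathcal O$. Its composition with $\exp$ is the $p^a$-th power map. In particular, $\log\delta\in t\mathcal L$ is defined.

By (5.3), $\xi_0$ lifts over each $L_n$ with the differential $q$. Modulo $t^{n+1}$, both $\delta$ and the corresponding obstruction over $L_n$ are inverse images of the obstruction over $\Lambda_n$. Therefore
$$\log\delta+\sigma(\log q_1)=0$$
in the $t$-adic completion of $t\mathcal L$. Applying a retraction of (6.5.1) gives $\log q_1\in\Xi\otimes tS[1/p]$, and the equality then holds in $t\mathcal L$.

After multiplication by a large power $m$ of $p$, we have $m\log q_1\in\Xi\otimes p^2tS$, and the equality holds in $H^j(\mathfrak X,B;p^2t\mathcal O)$. Applying $\exp$, we find that $g=q_1^m$ lies in $\Xi\otimes(1+tS)$ and makes (6.5.2) vanish. ∎

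**6.6.** *Proof of* (0.3). It remains to remove the exponent $m$. Put $M'=[\mathbb Z\xrightarrow{q^m}T]$. Reduce the class of (6.5) modulo the powers of $p$, pass to the adic generic fiber, and apply (a) to the resulting constructible complexes. Restricting to $U$ as in (3.2), we get a morphism of lisse sheaves on $\operatorname{Spec}S[1/pt]$
$$\alpha':T_pM'\to H\otimes\mathbb Z_p,$$
where $T_p$ denotes the $p$-adic Tate module.

By proper base change over $k[[s]]$, the stalk of $\alpha'$ at $\overline K$ is determined by the restriction of the class to $s=0$. The factor $q_1^m$ plays no role there, since $1+sk[[s]]$ is uniquely divisible. So this stalk is the composition of $e\alpha$ with the map induced by $(m,\mathrm{id}):M'\to M$.

Let $v\in T_pM$ lift $1\in\mathbb Z_p$. Then $mv$ is the image of a lift of $1$ in $T_pM'$. Since $e^{-1}\alpha'$ is equivariant under the fundamental group of $\operatorname{Spec}S[1/pt]$, the Kummer cocycle of $q^m$ is
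$$g\mapsto m\,\bigl(g\alpha(v)-\alpha(v)\bigr).$$
It takes values in $\Xi\otimes\mathbb Z_p$, which is saturated in $H\otimes\mathbb Z_p$. Hence it is divisible by $m$ in $\Xi\otimes\mathbb Z_p$. By Kummer theory, $q^m$ is an $m$-th power in $T(S[1/pt])$.

So for every character $\chi$, the unit $\chi(q_1)^m$ of $S$ has an $m$-th root in $S[1/pt]$. This root lies in $S$ by normality, and it differs from $\chi(q_1)$ by a root of unity. Thus $\chi(q_1)\in S$.

Write $\chi(q_1)=\sum a_it^i$. We have shown that $|a_i\varpi^i|\le1$ for all $i$. By enlarging $L$ we can let $|\varpi|$ tend to $1$, so $|a_i|\le1$. Together with $a_0=1$ and (6.3), this shows that $\chi(q)$ is a unit of $\Lambda((t))$. ∎
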